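# A short proof of the Purbhoo–Rhee theorem on minimal orbits of promotion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Purbhoo and Rhee gave a bijection from $S_n$ to the standard tableaux of shape $n\times m$, $m\ge n$, that have order $n$ under promotion. It uses a variant of rectification in which vacated cells are refilled, and the main difficulty is to show that this variant is well defined. We give a short proof of their whole theorem from textbook facts. The key point is that refilled slides never increase Greene's statistics. The resulting bounds for rows and for columns are complementary, so both are equalities.

## 1. Introduction

Fix $m\ge n\ge 2$; the case $n=1$ is trivial. Let $R$ be the rectangle with $n$ rows and $m$ columns, and write $(r,s)$ for the cell in row $r$ and column $s$. *Promotion* $\partial$ acts on the standard tableaux of shape $R$: delete $1$, slide into $(1,1)$, subtract $1$ from every entry, and put $mn$ in the cell $(n,m)$. Let $\mathcal O_n=\{T:\partial^nT=T\}$.

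A *diagonal* is a skew shape $\lambda_+/\lambda_-\subseteq R$ consisting of $n$ cells $d_1,\dots,d_n$, each strictly above and strictly right of the previous one. Thus $d_i$ lies in row $n+1-i$, the $d_i$ are the corners of $\lambda_+$, and they lie in the band
$$n+1\le r+s\le m+1. \tag{1}$$
For $w\in S_n$, consider two algorithms.

**Algorithm A.** Put $w(i)$ in $d_i$. Slide into the cells of $\lambda_-$, choosing any inner corner each time. Whenever an entry $x$ leaves a diagonal cell, refill that cell with $x+n$. The result has shape $\lambda_+$.

**Algorithm B.** Put $w(i)+(m-1)n$ in $d_i$. Reverse-slide into the cells of $R/\lambda_+$ in any admissible order. Whenever an entry $x$ leaves a diagonal cell, refill that cell with $x-n$. The result has shape $R/\lambda_-$.

Let $c=(1\ n\ n{-}1\ \cdots\ 2)$. We multiply permutations from left to right, so $(wc)(i)\equiv w(i)-1 \pmod n$.

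**Theorem** (Purbhoo–Rhee [PR, Theorems 1–3]).

* **(a)** The results of Algorithms A and B do not depend on the order of the slides.
* **(b)** The two results agree on the diagonal. Together they form a standard tableau $T_w$ of shape $R$, which does not depend on the diagonal.
* **(c)** $\partial T_w=T_{wc}$, and $T_w(d_i)\equiv w(i)\pmod n$ for all $i$.
* **(d)** Let $T\in\mathcal O_n$, and define $w(i)\in\{1,\dots,n\}$ by $w(i)\equiv T(d_i)\pmod n$. Then $w\in S_n$ and $T=T_w$.

*Hence $w\mapsto T_w$ is a bijection $S_n\to\mathcal O_n$, and each $T_w$ has order exactly $n$.*

The version with $m$ rows and $n$ columns follows by transposing, which only reverses the numbering of the diagonal.

### Previous work

The only complete proof I know is that of [PR]. It uses tableau switching to recast Algorithm A as an action of infinite words. It then develops a strict Knuth equivalence for such words using Haiman's dual equivalence, reduces periodic words to a normal form by cyclage, and analyses the normal form by a further induction. Part (d) also uses Haiman's theorem that $\partial^{mn}$ is the identity.

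One can instead *define* $T_w$ by inserting a periodic word, and compute its diagonal entries by Greene's theorem; see [Rh] and [PR, §5]. As explained in [PR, §5], this does not control the intermediate steps of Algorithm A. Ahlbach [A] used ordinary rectification of periodic tableaux to construct the fixed points of powers of promotion on sufficiently long rectangles; see also [ADOW]. For $\mathcal O_n$, his construction covers $m\ge 2n-1$. The count $|\mathcal O_n|=n!$ also follows from Rhoades's cyclic sieving theorem [R], which gives no construction.

### What is new

The new contribution is the proof of (a) and (b), which account for most of [PR]. Two short inequalities (Lemmas 2 and 3) replace switching, dual equivalence, strict Knuth equivalence, cyclage and the normal form. They treat all diagonals and all orders of slides at once. The proof uses neither Haiman's theorem nor cyclic sieving.

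The periodic word and the formula for the diagonal entries appear in [PR]; see also [A, Theorem 1.6]. The joining of two paths in (c) and the pigeonhole step in (d) are adapted from [PR]. All of these are proved here.

### Facts used

We assume only the following, from [F, Chapters 1–3].

* **(F1)** Rows and columns stay increasing throughout a slide. A slide is undone by the reverse slide into the vacated cell. The rectification of a skew tableau does not depend on the order of the slides.
* **(F2)** A word is Knuth equivalent ($\sim$) to the row word of its insertion tableau.
* **(F3)** Let $I_r(u)$ be the largest total length of $r$ disjoint increasing subsequences of a word $u$. Then $I_r$ is constant on Knuth classes.

We also use the following observation twice.

**Path test.** Delete the entry in $(1,1)$ of a tableau, and move entries one step back along a path of right and down steps starting there. If the result is increasing, then every move was a jeu de taquin move. Indeed, at each step the neighbour that was not chosen stays in place, so it must be the larger one.

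## 2. Stacks

It is convenient to have all the refills present from the start. Let $\mu\subseteq\lambda_-$. A *stacked tableau* of shape $\lambda_+/\mu$ has one number in each cell of $\lambda_-/\mu$, and an infinite *stack* $x,x+n,x+2n,\dots$ in each diagonal cell. Only the smallest number of a stack is *visible*. All entries are distinct positive integers, and the visible ones increase along rows and columns.

A *slide* is an ordinary slide of the visible entries. Its last move takes the visible number off a stack and uncovers the next one.

Let $S_w$ be the stacked tableau of shape $\lambda_+/\lambda_-$ whose stack in $d_i$ begins with $w(i)$. It contains every positive integer once. An *output for $w$* is any stacked tableau of shape $\lambda_+$ obtained from $S_w$ by slides. The possible results of Algorithm A are exactly the visible parts of the outputs.

We write $S_{>k}$ and $S_{\le k}$ for the restrictions of $S$ to the indicated entries, and $S+k$ for the result of adding $k$ to every entry.

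**Lemma 1.** *A slide of a stacked or ordinary tableau $S$ changes $S_{>k}$ by a slide or not at all.*

*Proof.* The successive entries moved by a slide increase. Suppose $x$ is the first one exceeding $k$, and that it moves into the cell $z$. Before this move, all entries weakly southeast of $z$ are at least $x$. So $z$ is an inner corner of $S_{>k}$, and the rest of the slide is the slide of $S_{>k}$ into $z$. ∎

If $S$ has the entry $1$ in $(1,1)$, let $\Delta S$ be obtained by deleting it, sliding into $(1,1)$, and subtracting $1$ from every entry. Since $(S_w)_{>1}=S_{wc}+1$, Lemma 1 gives:
$$\text{if $S$ is an output for $w$, then $\Delta S$ is an output for $wc$.} \tag{2}$$

## 3. Two inequalities

Let $u_k(S)$ be the word listing the entries $\le k$ of $S$, hidden ones included. It is read row by row from bottom to top, with each row in increasing order.

**Lemma 2.** *A slide does not increase $I_r(u_k(S))$. The same holds for transposes of stacked tableaux.*

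*Proof.* Consider one move of the slide. The word changes only if an entry $x\le k$ moves up. Let $b=b_1\cdots b_p$ be the entries to the left of the hole in its row, and let $a=a_1\cdots a_p$ be the entries directly below them. Thus $b_j<a_j<x$. Let $y$ list the entries in the row of $x$ that lie in $(x,k]$. The move replaces the factor $a\,x\,y\,b$ of the word by $a\,y\,b\,x$.

For any word $v$ such that $av$ is increasing, we have $avb\sim abv$ by (F2). Indeed, when $b$ is inserted into the row $av$, each $b_j$ bumps $a_j$. Hence
$$a\,x\,y\,b\sim a\,b\,x\,y,\qquad a\,y\,b\,x\sim a\,b\,y\,x .$$
Since $x$ is smaller than every letter of $y$, every increasing subsequence of $\cdots yx\cdots$ is also one of $\cdots xy\cdots$. Now apply (F3). The argument applies unchanged to the transpose. ∎

Let $A_i$ be the number of ascents of the word $w(1)\cdots w(i)$. For $0\le r\le n$ put
$$g_r(w)=\sum_{j=1}^r\,(A_{n-r+j}-A_j).$$
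This is the sum of the last $r$ of the $A_i$ minus the sum of the first $r$. So $g_0=g_n=0$ and $g_r=g_{n-r}$.

Also, $g_{n-r}(w)$ is the total number of ascents in the $n-r$ factors of $w$ of length $r+1$. Reversing a word exchanges ascents and descents. So the reversed permutation $\bar w=w(n)\cdots w(1)$ satisfies
$$g_{n-r}(\bar w)=r(n-r)-g_r(w). \tag{3}$$

The word $u_k(S_w)$ consists of $n$ blocks. Block $i$ lists the numbers $w(i),w(i)+n,\dots$ that are at most $k$. Let $N_i=N_i(k)$ be its length.

**Lemma 3.** *For $1\le r\le n$, we have $I_r(u_k(S_w))\le \sum_{i>n-r}N_i+g_r(w)$.*

*Proof.* Give the $t$-th letter of block $i$ the *height* $A_i+t$. Heights increase strictly along any increasing subsequence. Indeed, both $i$ and $t$ increase weakly. If $t$ stays the same while $i$ changes to $i'$, then $w(i)<w(i')$, so $A_i<A_{i'}$.

The heights in block $i$ lie in $(A_i,B_i]$, where $B_i=A_i+N_i$. The $A_i$ increase weakly. So do the $B_i$, because $N_{i+1}\ge N_i-1$, with equality only if $w(i)<w(i+1)$.

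Take $r$ disjoint increasing subsequences. At each height they use at most $r$ letters, all in different blocks. For each height, choose blocks $i_1<\dots<i_r$ that include these, and give colour $j$ to the letter used in block $i_j$, if there is one. Since $j\le i_j\le n-r+j$, the letters of colour $j$ have distinct heights in $(A_j,B_{n-r+j}]$. The total length is therefore at most $\sum_{j=1}^r(B_{n-r+j}-A_j)$, which is the stated bound. ∎

To *unstack* an output, spread each stack to the right along its own row. This gives an array with $n$ infinite rows. Define
$$L_w(r,s)=w(n+1-r)+n\,(s-1+A_r-A_{n+1-r}).$$

**Proposition 4.** *Let $P$ be the unstacking of any output $S$ for $w$. Then $P(r,s)=L_w(r,s)$ whenever $r+s>n$. Moreover, the rows and columns of $P$ increase.*

*Proof.* Fix $1\le r<n$. Say that an entry *crosses line $r$* if it starts below row $r$ and ends in the top $r$ rows. Let $X(k)$ be the number of such entries that are at most $k$. Entries never move down. So, among the entries $\le k$ of $S$,
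$$\sum_{i>n-r}N_i+X(k)\ \text{ lie in the top $r$ rows, and }\ \sum_{i\le n-r}N_i-X(k)\ \text{ lie below.}$$

*Rows.* The top $r$ rows give $r$ disjoint increasing subsequences of $u_k(S)$. By Lemmas 2 and 3, $X(k)\le g_r(w)$ for every $k$.

*Columns.* The transpose of $S_w$ has the word $u_k(S_{\bar w})$. So the same two lemmas, together with (3), show that the first $n-r$ columns of $S$ contain at most
$$\sum_{i\le n-r}N_i+r(n-r)-g_r(w)$$
entries $\le k$, hidden ones included.

Now take $k=S(r,n-r)$; this cell lies in $\lambda_-$ by (1). The first $n-r$ columns contain $r(n-r)$ entries $\le k$ in the top $r$ rows. They also contain every entry $\le k$ below row $r$. So they contain
$$r(n-r)+\sum_{i\le n-r}N_i-X(k)$$
entries $\le k$. Comparing the two displays gives $X(k)\ge g_r(w)$ for this $k$. With the row bound, this proves:
$$\text{exactly $g_r(w)$ entries cross line $r$, and all of them are at most $S(r,n-r)$.} \tag{4}$$

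*The formula.* Let $1\le r\le n$, and let $y=P(r,n+1-r)$. This is a visible entry of $S$, so it exceeds its left and upper neighbours, where these exist. By (4), no entry $\ge y$ has entered or left row $r$. Hence row $r$ of $P$ continues $y,y+n,y+2n,\dots$.

Again by (4), row $r$ has a net gain of $g_r-g_{r-1}=A_{n+1-r}-A_r$ entries. So for large $t$, the entry $w(n+1-r)+(t-1)n$ lies in column $t+A_{n+1-r}-A_r$. This proves the formula.

*Increase.* The rows of $P$ clearly increase. Consider the cells $(r,s)$ and $(r+1,s)$. If $r+s\le n$, both hold visible entries of $S$, which are in order. Otherwise the formula gives, with $i=n-r$,
$$P(r+1,s)-P(r,s)\ \ge\ w(i)-w(i+1)+n(A_{i+1}-A_i)\ >\ 0 .$$
This completes the proof. ∎

**Example.** For $w=3142$ we have $(A_1,\dots,A_4)=(0,0,1,1)$ and $(g_1,g_2,g_3)=(1,2,1)$. The unstacked output is
$$\begin{matrix}1&2&6&10&14&\cdots\\ 3&4&8&12&16&\cdots\\ 5&9&13&17&21&\cdots\\ 7&11&15&19&23&\cdots\end{matrix}$$
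The sets of entries crossing lines $1,2,3$ are $\{1\}$, $\{1,3\}$ and $\{3\}$.

## 4. Proof of the theorem

### Part (a)

Let $S$ be an output for $w$, and let $P^j$ be the unstacking of $\Delta^jS$. By (2) and Proposition 4, $P^j$ is increasing and agrees with $L_{wc^j}$ outside finitely many cells.

The array $P^{j+1}+1$ arises from $P^j$ by deleting $1$ and moving entries back along a path. This path runs to a diagonal cell and then along its row. By the path test, this is an ordinary slide. So for $N>j$ the finite tableaux
$$Q^j=(P^j)_{\le N-j}$$
satisfy $Q^{j+1}=\Delta Q^j$, where $\Delta$ now uses an ordinary slide.

Take a second output for $w$, possibly for another diagonal, and define $\tilde P^j$ and $\tilde Q^j$ in the same way. By Proposition 4 there is a $K$ with $(P^0)_{>K}=(\tilde P^0)_{>K}$. By the same proposition, for all large $N$, the tableaux $Q^j$ and $\tilde Q^j$ have the same shape for each $j\le K$.

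By Lemma 1, $Q^K+K$ and $\tilde Q^K+K$ are rectifications of the same skew tableau $(Q^0)_{>K}$. Hence $Q^K=\tilde Q^K$. Corresponding slides in the two sequences vacate the same cell, because the shapes agree. Undoing these slides gives $Q^0=\tilde Q^0$. Since $N$ is arbitrarily large, $P^0=\tilde P^0$.

Thus all outputs for $w$, for all diagonals, have the same unstacking $P_w$. Algorithm A always returns the restriction of $P_w$ to $\lambda_+$.

For Algorithm B, define
$$T^\vee(r,s)=mn+1-T(n+1-r,\,m+1-s),\qquad w^\vee(i)=n+1-w(n+1-i).$$
The rotation $T\mapsto T^\vee$ turns Algorithm B for $w$ into Algorithm A for $w^\vee$ on the rotated diagonal. So Algorithm B always returns the restriction of $P_w^*:=(P_{w^\vee}|_R)^\vee$ to $R/\lambda_-$. ∎

### Part (b)

The ascent counts of $w^\vee$ are $A_i^\vee=A_n-A_{n+1-i}$. Substituting gives
$$L_w(r,s)+L_{w^\vee}(n+1-r,\,m+1-s)=mn+1.$$
By Proposition 4, $P_w$ and $P_w^*$ therefore both equal $L_w$ on the band (1), which contains every diagonal. So the two results agree on the diagonal, and their union satisfies
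$$T_w=P_w\ \text{ on } r+s\le m+1,\qquad T_w=P^*_w\ \text{ on } r+s\ge n+1 .$$
This description does not involve the diagonal. Since $m\ge n$, any two adjacent cells lie together in one of these two regions. Hence $T_w$ is increasing.

In the residue class of $w(i)$, Algorithm A produces the numbers from $w(i)$ up to $T_w(d_i)$. Algorithm B produces those from $T_w(d_i)$ up to $w(i)+(m-1)n$. So each of $1,\dots,mn$ occurs exactly once in $T_w$. ∎

### Part (c)

The congruence is immediate from Algorithm A. To prove $\partial T_w=T_{wc}$, compare $T_{wc}+1$ with $T_w$.

By (2), on $\lambda_+$ the former arises from the latter by moving entries back along a path from $(1,1)$ to a diagonal cell $d$. Since $(wc)^\vee c=w^\vee$, the rotated form of (2) says the same on $R/\lambda_-$, for a path from a diagonal cell $d'$ to $(n,m)$.

Each of $d$ and $d'$ is the only diagonal cell at which $T_{wc}+1$ and $T_w$ differ. So $d=d'$, and the two paths join into one path from $(1,1)$ to $(n,m)$. Since $T_{wc}$ is increasing, the path test gives $\partial T_w=T_{wc}$. ∎

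### Part (d)

Let $T\in\mathcal O_n$ and put $T^j=\partial^jT+j$. Each $T^{j+1}$ arises from $T^j$ by deleting the smallest entry, sliding, and adding a new largest entry. Moreover, $T^{j+n}=T^j+n$.

Consequently each $d_i$ lies on at least one of any $n$ consecutive sliding paths. A path contains at most one diagonal cell. Hence every path contains exactly one, and each $d_i$ lies on exactly one of any $n$ consecutive paths. That path must raise the entry of $d_i$ by exactly $n$.

The numbers occupying $d_i$ in turn are therefore $T(d_i),T(d_i)+n,\dots$. Numbers move only up and left, so none visits two diagonal cells, and none reaches the diagonal from $\lambda_-$. In particular, these $n$ progressions are disjoint, so $w\in S_n$.

Use the progressions as stacks to turn $T|_{\lambda_+}$ into a stacked tableau $S$. By the above, the visible part of $\Delta^jS$ is $(\partial^jT)|_{\lambda_+}$ for every $j$. Thus $\Delta^nS=S$, and so $\Delta^{mn}S=S$. By Lemma 1, $S+mn$ is obtained by slides from
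$$S_{>mn}=S_w+mn .$$
So $S$ is an output for $w$, and $T=T_w$ on $\lambda_+$.

Finally, rotation conjugates $\partial$ to $\partial^{-1}$. So $T^\vee\in\mathcal O_n$, and its residues on the rotated diagonal are given by $w^\vee$. The same argument applied to $T^\vee$ shows that $T=T_w$ on $R/\lambda_-$. ∎

## 5. A by-product

Purbhoo and Rhee [PR, §5] note that they know no invariant of Algorithm A analogous to the Knuth class. Lemma 2 supplies one. This section is not needed for the theorem.

**Corollary 5.** *For every $k$, the Knuth class of $u_k(S)$ is constant throughout Algorithm A.*

*Proof.* Let $K$ be a large multiple of $n$. In the notation of part (a), $P^K=P^0=P_w$. So $(P_w)_{\le k}+K$ is the rectification of the part of $P_w$ with entries in $(K,K+k]$. By Proposition 4, that part has row word $u_k(S_w)+K$. Ordinary slides preserve the Knuth class of the row word [F, §2.1], so the first and last words of any run are Knuth equivalent.

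By Lemma 2, every $I_r(u_k(S))$ is then constant along the run. Greene's theorem [F, §3.1] says that $I_r$ is the number of cells in the first $r$ rows of the insertion tableau. So the numbers $I_r(u_j(S))$ with $j\le k$ determine the insertion tableau of $u_k(S)$. ∎

It is remarked in [PR, §5] that the Knuth class of the unstacked array is not invariant. In the middle of a run this array need not have increasing columns, so the reading order matters. The remark holds for the column word. For $m=n=3$, $w=123$ and $k=9$, the slide into $(1,2)$ changes it from $142753869$ to $145278369$, raising $I_1$ from $5$ to $6$. Corollary 5 shows that the class of the row word is nevertheless invariant.
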